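\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Gromov width of monotone toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

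\begin{abstract}
The Gromov width of a closed symplectic toric manifold is at most the lattice width of its moment polytope, and Hwang, Lee and Suh asked whether equality holds in the monotone case. We show that it fails in every sufficiently large dimension. We prove a second upper bound, valid for all toric manifolds, and use it to compute the Gromov width of a family of monotone ones. We also give monotone examples whose Seshadri constant, Gromov width and lattice width are three different numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Gromov's nonsqueezing theorem~\cite{Gr85}, it has been known that volume alone does not decide which balls fit into a symplectic manifold. The size of the largest one is measured by the \defi{Gromov width}
\[
w_G(M^{2n},\omega):=\sup\{\pi r^2 \mid B^{2n}(r)\text{ embeds symplectically into }M\}.
\]
Upper bounds usually come from a holomorphic sphere through the center of the ball. When $M$ is projective and $\omega$ is K\"ahler, a lower bound~\cite{MP94} is the \defi{Seshadri constant}
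\[
\varepsilon(M;p):=\inf_{\Gamma\ni p}\frac{\omega\cdot\Gamma}{\mult_p\Gamma},
\]
where $\Gamma$ ranges over the irreducible curves through~$p$. We write $\varepsilon(M)$ for its maximum over~$p$, which is attained at a very general point.

Now let $M$ be the symplectic toric manifold with moment polytope
\begin{equation}\label{eq:P}
P=\{x\in\R^n \mid \langle x,\eta_i\rangle\le\kappa_i \text{ for } i=1,\dots,N\},
\end{equation}
where the $\eta_i\in\Z^n$ are the primitive facet normals. The \defi{lattice width} $\width(P)$ is the least length of the image of~$P$ under a nonzero integral linear functional. It equals the least value of $\sum a_i\kappa_i$ over the nontrivial relations $\sum a_i\eta_i=0$ with $a_i\in\Z_{\ge0}$, see \cite[Proposition~3.9]{AHN}. We have
\begin{equation}\label{eq:known}
\varepsilon(M)\le w_G(M)\le\width(P).
\end{equation}
The second inequality is due to Lu~\cite{Lu06} when $M$ is Fano, and to Bonala and Cupit-Foutou \cite[Corollary~3.8]{BCF} in general.

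Hwang, Lee and Suh~\cite{HLS} proved that $w_G(M)=\width(P)$ for generalized Bott manifolds. They found a four-dimensional counterexample to this equality, which is not Fano, and proposed Lu's bound as a candidate for the Gromov width in the Fano case. In \cite[Question~5.9]{HLS} they asked whether this bound, together with the lower bound from cross-polytopes in~$P$, determines the Gromov width when $M$ is \defi{monotone}, that is, when $[\omega]=c_1(M)$. Our main theorem gives a negative answer.

\begin{theorem}\label{thm:main}
Let $n=44$ or $n\ge50$. There is a monotone symplectic toric manifold~$M$ of dimension~$2n$ such that
\[
w_G(M)=\frac{n+1}{2}<2\Big\lfloor\frac{n-11}{3}\Big\rfloor+1=\width(P).
\]
\end{theorem}

The obstruction behind this theorem is available on every toric manifold. A \defi{spanning circuit} of~$P$ is a set~$I$ of $n+1$ facets whose normals span~$\R^n$ and add up to zero. We let $g(I)$ be the index in~$\Z^n$ of the lattice generated by these normals, and set $\kappa(I):=\sum_{i\in I}\kappa_i$.

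\begin{theorem}\label{thm:upper}
Let $M$ be a closed symplectic toric manifold with moment polytope~$P$. If $I$ is a spanning circuit with $g(I)>1$, then
\[
w_G(M)\le\frac{\kappa(I)}{2}.
\]
\end{theorem}

In Theorem~\ref{thm:main} the Gromov width still equals the Seshadri constant. This too can fail.

\begin{theorem}\label{thm:three}
Let $n\ge122$ with $n\equiv2\pmod 6$. There is a monotone symplectic toric manifold~$M'$ of dimension~$2n$, with moment polytope~$P'$, such that
\[
\varepsilon(M')=\frac n2,\qquad w_G(M')=\frac{n+1}{2},\qquad \width(P')=\frac{2(n-17)}{3}.
\]
\end{theorem}

The cross-polytope bound of~\cite{HLS} never exceeds the Seshadri constant \cite[Section~2]{Ito26}. So on~$M'$ neither of the two estimates in \cite[Question~5.9]{HLS} is sharp. We do not obtain a formula for all monotone toric manifolds, and a candidate is stated as Question~\ref{q:formula}.

Earlier results in the Fano case were all positive. Both inequalities in~\eqref{eq:known} are equalities for toric Fano manifolds of dimension four~\cite{HLS}. Ito~\cite{Ito26} recently proved the same in dimension six, and for all smooth generalized permutohedra, extending work of Choi and Hwang~\cite{CH}. Our starting point is the non-Fano surface of \cite[Example~5.6]{HLS}, whose Seshadri constant was computed by Ito~\cite{Ito24} with a nodal cubic. The proof of Lemma~\ref{lem:divisor} adapts his argument.

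The main difficulty is to make this example monotone without losing its obstruction. Iterated wedges turn a lattice polytope with an interior lattice point into a reflexive one, an idea used by Haase and Melnikov~\cite{HM}. Applied directly to the surface, they give the nodal cubic new normal directions, and the cubic then has negative index. In Section~\ref{sec:family} we first lift the polygon to a five-dimensional polytope in which all facets outside one spanning circuit lie at distance one from a common point. Wedges are then needed only along the circuit, where they preserve the index.

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:seshadri} and Theorem~\ref{thm:upper}. The latter is proved in Section~\ref{sec:upper} by comparing spheres through two points with spheres through one point in a given direction. This comparison is due to Gathmann~\cite{Ga} for projective spaces, and McDuff and Siegel~\cite{McS} developed it in dimension four. For Theorem~\ref{thm:three} we remove the curve computing the Seshadri constant by a non-integrable perturbation of the complex structure. Flexibility of this kind was predicted for packings of a ball by Siegel and Yao~\cite{SY}, whose conjecture is proved in~\cite{OAI}.

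\section{A family of toric manifolds}\label{sec:family}

We regard the manifold of the polytope~\eqref{eq:P} as a projective toric variety. Let $\T\subset M$ be the open orbit, $p\in\T$ the identity, and $D_i$ the toric divisors. Put $\ell_i(x):=\kappa_i-\langle x,\eta_i\rangle$. Then $[\omega]=\sum\ell_i(x)[D_i]$ for every $x\in\R^n$, and the character~$\chi^e$ has order $-\langle e,\eta_i\rangle$ along~$D_i$. Throughout the paper $Y$ is the blowup of~$M$ at~$p$, $E$ is its exceptional divisor, and $L$ is the class of a line in~$E$. We omit pullbacks from the notation.

In this section $\{i,j,k\}=\{0,1,2\}$.

\begin{definition}
A pair $(b,d)\in\R^3\times\R^3$ is \defi{admissible} if
\[
b_0<b_1<b_2,\qquad 2<d_i<b_i,\qquad b_i-b_j<d_i\quad\text{for all } i\ne j.
\]
For such a pair we set
\[
c_i:=b_i-d_i,\qquad w:=b_0+b_1,\qquad s:=\sum_i(b_i+d_i).
\]
\end{definition}

Note that $0<c_i<b_j$. Let $t=(t_0,t_1,t_2)\in\R^3/\R(1,1,1)$, with the lattice $\Z^3/\Z(1,1,1)$, and let $y\in\R^3$. We define a five-dimensional polytope~$R$ by requiring the following thirteen functions to be nonnegative:
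\begin{equation}\label{eq:R}
\begin{aligned}
&y_i, & U_{ij}&:=b_i+t_i-t_j-y_i,\\
&V_i:=b_i+d_i+2t_i-t_j-t_k-y_i, & Z&:=b_0+b_1+b_2-2-y_0-y_1-y_2.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:R}
At each point of~$R$, the linear parts of the functions in~\eqref{eq:R} that vanish there form part of a basis of the dual lattice. Each of these functions vanishes somewhere on~$R$, and $y_i$ and~$V_i$ have a common zero on~$R$.
\end{lemma}

\begin{proof}
Put $r_i:=b_i+t_i-y_i$, so that $U_{ij}=r_i-t_j$ and $y_i=b_i-(r_i-t_i)$. We view these nine functions as the edges of the complete bipartite graph on the vertices $r_i$ and~$t_j$. The linear parts of the edges of any forest form part of a lattice basis. We also have
\begin{align}
V_i&=U_{ij}+U_{ik}+y_i-c_i,\label{eq:V}\\
Z&=U_{01}+U_{12}+U_{20}-2=U_{02}+U_{10}+U_{21}-2.\label{eq:Z}
\end{align}
Fix a point of~$R$, and call a function \defi{tight} if it vanishes there.

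\smallskip\noindent\textbf{Case 1: neither $Z$ nor any~$V_i$ is tight.}
We show that the tight edges form a forest. A cycle of tight edges is a union of two disjoint matchings on the same vertices. Summing $r_i-t_j$ over each matching, we see that the sum of the~$b_i$ over the edges~$y_i$ is the same for both. If one matching contains two of the edges~$y_i$, then the other contains none, since a matching of all six vertices containing two of them contains the third. As the $b_i$ are positive and distinct, it follows that the cycle contains no edge~$y_i$. It is then the hexagon of all six~$U_{ij}$, and \eqref{eq:Z} gives $Z=-2$, which is impossible.

\smallskip\noindent\textbf{Case 2: some $V_i$ is tight.}
By~\eqref{eq:V}, the three edges at~$r_i$ add up to~$c_i$. Hence
\[
t_j-t_i=b_i-y_i-U_{ij}\ge d_i,\qquad t_k-t_i\ge d_i,\qquad |t_j-t_k|\le c_i.
\]
It follows that
\[
U_{ji}=U_{jk}+t_k-t_i\ge d_i>2,\qquad U_{jk}+y_j=b_j+t_j-t_k>0.
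\]
So at most one edge at~$r_j$ is tight, and $Z>0$ by~\eqref{eq:Z}. Moreover $V_j>0$, because $V_i+V_j=U_{ik}+U_{jk}+d_i+d_j$. The same holds with $j$ and~$k$ exchanged. Thus the tight edges together with the three edges at~$r_i$ form a forest. One of these three edges is not tight, and by~\eqref{eq:V} we may replace it by~$V_i$.

\smallskip\noindent\textbf{Case 3: $Z$ is tight.}
By Case~2 no $V_i$ is tight. Each of the two triples in~\eqref{eq:Z} adds up to~$2$, and so contains an edge that is not tight. We have $y_i>0$, since
\[
r_i-t_i=U_{ij}-U_{kj}+U_{ki}\le U_{ij}+U_{ki}\le2<b_i.
\]
Delete a non-tight edge of the second triple from the hexagon. What remains is a tree containing all tight edges. By~\eqref{eq:Z} we may replace a non-tight edge of the first triple by~$Z$.

\smallskip
For the last assertions we exhibit points of~$R$. The function $Z$ vanishes at $t=0$, $y=b-\frac23(1,1,1)$. The function $U_{ij}$ vanishes at $t=0$, $y_i=b_i$, $y_j=y_k=0$. Both $y_i$ and~$V_i$ vanish at $t_i=c_i/2-b_i$, $t_j=t_k=0$, $y=0$.
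\end{proof}

We now take wedges along the facets $y_i$ and~$V_i$. Fix integers $\alpha_i\ge1$ and $\beta_i\ge0$.

\begin{definition}
Consider coordinates $t$, $y_{i1},\dots,y_{i\alpha_i}$ and $z_{i1},\dots,z_{i\beta_i}$ for $i=0,1,2$. Substitute $y_i:=\sum_l y_{il}$ in~\eqref{eq:R}, and put $z_{i0}:=V_i-\sum_{l\ge1}z_{il}$. Let $P(b,d)$ be the polytope given by
\[
y_{il}\ge0\ \ (l\ge1),\qquad z_{il}\ge0\ \ (l\ge0),\qquad U_{ij}\ge0,\qquad Z\ge0.
\]
Its dimension is $n=2+\sum_i(\alpha_i+\beta_i)$. We let $I_i$ be the set of functions $y_{il}$ and~$z_{il}$ with first index~$i$, and put $I:=I_0\cup I_1\cup I_2$.
\end{definition}

\begin{proposition}\label{prop:family}
The polytope $P=P(b,d)$ is Delzant, and for fixed $\alpha,\beta$ its fan is the same for all admissible~$(b,d)$. Let $M(b,d)$ be the associated symplectic toric manifold.
\begin{enumerate}
\item The set $I$ is a spanning circuit with $\kappa(I)=s$ and $g(I)=3$.
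\item If $b$ and~$d$ are integral, $\alpha_i=b_i-1$ and $\beta_i=d_i$, then $M(b,d)$ is monotone and $s=n+1$.
\item The polytope $P$ contains a translate of $\frac w2\operatorname{conv}(e_0,e_1,e_2)$, where $e_i$ is the $i$th coordinate vector for~$t$. It also contains a segment of length~$w$ parallel to each of the other $n-2$ coordinate axes.
\item We have $\width(P)=w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of the functions $y_i$ and~$V_i$ has been split into a group of nonnegative summands. The coordinates on~$R$, together with all but one member of each group, form a system of lattice coordinates. At a given point of~$P$, we omit a non-tight member from each group that has one. If a whole group is tight, then so is its sum, and the omitted member is this sum minus the other members. By Lemma~\ref{lem:R}, the tight functions therefore form part of a lattice basis. Each function vanishes somewhere on~$P$, so $P$ is Delzant and each inequality defines a facet. The fan is then locally constant in~$(b,d)$, and the admissible pairs form a convex set.

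(1) The $n+1$ functions in~$I$ add up to $\sum(y_i+V_i)=s$. Modulo the coordinates $y_{il}$ and~$z_{il}$, their linear parts generate the lattice spanned by the forms $2t_i-t_j-t_k$. This has index three in the lattice spanned by the forms $t_i-t_j$.

(2) At the point where $t=0$ and all other coordinates equal~$1$, every defining function equals~$1$. Hence $[\omega]$ is the sum of the toric divisors, and $s=|I|=n+1$.

(3) For $\nu\in\{0,1,2\}$ let $x_\nu$ be the point with $t=-\frac12b+\frac w2e_\nu$ and all other coordinates zero. There
\[
U_{ij}=\frac{b_i+b_j}2+\frac w2(\delta_{\nu i}-\delta_{\nu j}),\qquad
z_{i0}=d_i+\frac{b_j+b_k}2+\frac w2(3\delta_{\nu i}-1),
\]
and $Z=w+b_2-2$. These numbers are nonnegative, so $x_\nu\in P$. At~$x_i$ the functions $U_{ij}$, $U_{ik}$, $z_{i0}$ and~$Z$ are all at least~$w$. So we may increase any one coordinate $y_{il}$ or~$z_{il}$ from $0$ to~$w$ without leaving~$P$.

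(4) On $P$ we have $-b_0\le t_0-t_1\le b_1$. Conversely, a nonzero integral functional involving some $y_{il}$ or~$z_{il}$ varies by at least~$w$ on one of the segments in~(3). Any other one has the form $\sum a_it_i$ with $\sum a_i=0$. Then $\max a_i-\min a_i\ge2$, so it varies by at least~$w$ on the triangle.
\end{proof}

We next describe the curve that is responsible for the Gromov width. Let $\chi_i$ be the character given by~$e_i$, so that $\chi_0\chi_1\chi_2=1$. For each remaining coordinate~$f$, let $\chi_f$ be the corresponding character. Define $C_0\subset M(b,d)$ to be the closure of the set
\begin{equation}\label{eq:C0}
\{\chi_0+\chi_1+\chi_2=3,\ \ \chi_f=1\text{ for all }f\}\subset\T,
\end{equation}
and let $C\subset Y$ be its strict transform. Let $A$ be the homology class that has intersection number one with the divisors in~$I$ and zero with the others. Then $\omega(A)=s$.

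\begin{lemma}\label{lem:curve}
The curve $C_0$ is irreducible, represents~$A$, and has a node at~$p$. The curve~$C$ is a smooth rational curve in the class $A-2L$. A neighborhood of~$C$ is isomorphic to a neighborhood of the zero section in $\OO(-1)^{n-1}$.
\end{lemma}

\begin{proof}
Give $\PP^n$ homogeneous coordinates $X_f$ for $f\in I$, and write $X_i$ for $X_{z_{i0}}$. Define a homomorphism~$q$ from the torus of~$\PP^n$ to~$\T$ by
\[
q^*\chi_i=\frac{X_i^2}{X_jX_k},\qquad q^*\chi_f=\frac{X_f}{X_i}\quad\text{for } f\in I_i\setminus\{z_{i0}\}.
\]
Its kernel has order three. Let $W\subset\PP^n$ be the open set of points whose vanishing coordinates correspond to facets of~$P$ with nonempty intersection. The cones defining~$W$ are smooth for both lattices. So $q$ extends to an unramified triple cover from~$W$ onto the complement of the divisors outside~$I$.

The preimage of~\eqref{eq:C0} lies in the plane where $X_f=X_i$ for all $f\in I_i$. In this plane it is given by $X_0^3+X_1^3+X_2^3=3X_0X_1X_2$. This cubic is a triangle of lines permuted transitively by~$\ker q$, and its vertices are the three points of~$q^{-1}(p)$. Let $l$ be one of the lines and let $p_1,p_2$ be the vertices on it. The set of coordinates vanishing at a point of~$l$ is empty or equal to some~$I_i$. Hence $l\subset W$ by the last assertion of Lemma~\ref{lem:R}. It follows that $C_0=q(l)$ has class~$A$ and a node at~$p$.

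The three lines become disjoint when $q^{-1}(p)$ is blown up. So $q$ identifies a neighborhood of~$C$ with a neighborhood of the strict transform of~$l$ in the blowup of~$\PP^n$ at $p_1$ and~$p_2$. Choose linear forms $\Lambda_1,\dots,\Lambda_{n-1}$ defining~$l$, and linear forms $L_1,L_2$ such that $L_\nu|_l$ vanishes exactly at~$p_\nu$. This neighborhood is covered by the two charts
\begin{equation}\label{eq:charts}
u=\frac{L_1}{L_2},\quad v_h=\frac{\Lambda_h}{L_1}\qquad\text{and}\qquad u'=\frac1u,\quad v_h'=uv_h\qquad(1\le h\le n-1).
\end{equation}
These are the standard charts of $\OO(-1)^{n-1}$. In them $C$ is the zero section, and $E=\{u=0\}\cup\{u'=0\}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we compute the Seshadri constant of~$M(b,d)$. We then construct, on a blowup of~$M(b,d)$, symplectic balls that are larger than the Seshadri constant. Both steps use the following blowdown criterion.

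\begin{theorem}[{McDuff--Polterovich \cite[Section~2.1]{MP94}}]\label{thm:MP}
Let $(X,\omega)$ be a closed K\"ahler manifold. Let $J$ be an $\omega$-tame almost complex structure that agrees with the given complex structure near a point~$p$. Suppose that, on the blowup of~$X$ at~$p$, the class $[\omega]-aE$ contains a symplectic form taming the lift of~$J$. Then $w_G(X,\omega)\ge a$.
\end{theorem}

Indeed, such a form is joined linearly to a small blowup of~$\omega$ through forms taming~$J$. Blowing down this path gives a path of cohomologous symplectic forms on~$X$, to which Moser's argument applies.

\begin{lemma}\label{lem:divisor}
Let $\Gamma\ne C_0$ be an irreducible curve in $M(b,d)$ that meets~$\T$. Then $[\omega]$ is represented by an effective $\R$-divisor whose support does not contain~$\Gamma$, and which has multiplicity at least~$w$ at~$p$ and at least~$w/2$ along~$C_0$.
\end{lemma}

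\begin{proof}
One of the Laurent polynomials $\chi_f-1$ and $\chi_0+\chi_1+\chi_2-3$ does not vanish identically on~$\Gamma$. Call it~$H$, and let $Q$ be its Newton polytope. Put $\lambda=w$ in the first case and $\lambda=w/2$ in the second. By Proposition~\ref{prop:family}(3), we have $x+\lambda Q\subset P$ for some~$x$. Consider
\[
\Delta:=\sum_i\ell_i(x)D_i+\lambda\operatorname{div}(H).
\]
The coefficient of~$D_i$ in~$\Delta$ is the minimum of~$\ell_i$ on $x+\lambda Q$, so $\Delta$ is effective. The function~$H$ vanishes along~$C_0$. Its order at~$p$ is one in the first case and two in the second.
\end{proof}

\begin{proposition}\label{prop:seshadri}
We have $w_G(M(b,d))\ge\varepsilon(M(b,d))=\min\{w,s/2\}$.
\end{proposition}

\begin{proof}
By homogeneity, the Seshadri constant is maximal at~$p$. Lemma~\ref{lem:divisor} gives $\omega\cdot\Gamma\ge w\mult_p\Gamma$ for every irreducible curve $\Gamma\ne C_0$ through~$p$. The curve~$C_0$ has area~$s$ and multiplicity two. The claim now follows from~\eqref{eq:known} and Proposition~\ref{prop:family}(4).
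\end{proof}

For the rest of the section we fix an even integer $m\ge34$ and take
\[
b=(m,m+2,m+4),\qquad d=(5,4,6),\qquad \alpha_i=b_i-1,\qquad\beta_i=d_i.
\]
Then $M=M(b,d)$ is monotone, $s=n+1=3m+21$ and $w=2m+2$. The toric divisors of the facets $z_{00}$, $z_{01}$ and~$z_{02}$ have the same class~$D$. Let $S$ be the intersection of the last two, and let $M'$ be the blowup of~$M$ along~$S$, with exceptional divisor~$F$.

The class $\omega'':=[\omega]-D$ belongs to the admissible pair $(b,(4,4,6))$. So it is ample, and Lemma~\ref{lem:divisor} and Proposition~\ref{prop:seshadri} apply to it with $s-1$ in place of~$s$. All constants in~\eqref{eq:R} are even for this pair. Hence $\omega''/2$ is ample and integral, and therefore very ample.

\begin{lemma}\label{lem:Mprime}
The manifold $M'$ is Fano. For its monotone symplectic form~$\omega'$ we have $\varepsilon(M')=n/2$ and $\width(P')=w$. The set~$I$ is a spanning circuit of~$P'$ with $\kappa(I)=n+1$ and $g(I)=3$.
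\end{lemma}

\begin{proof}
The two divisors defining~$S$ span a pencil, which embeds $M'$ in $M\times\PP^1$. Thus $c_1(M')=[\omega]-F=\omega''+(D-F)$ is ample, and $D-F$ is nef. The polytope is $P'=P\cap\{z_{01}+z_{02}\ge1\}$. It has all the facet normals of~$P$, with the same constants. It lies between~$P$ and a translate of the polytope of~$\omega''$, and both of these have lattice width~$w$. Since $D-F$ is nef, $\varepsilon(M')\ge(s-1)/2$. Equality holds because $C_0$ meets~$S$, so that its strict transform has area at most $s-1$.
\end{proof}

Let $\widehat Y$ be the blowup of~$Y$ along~$C$, with exceptional divisor~$G$.

\begin{lemma}\label{lem:nef}
The class $\xi:=\omega''-\frac s2E-2G$ is nef on~$\widehat Y$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\widehat Y$ be an irreducible curve. By Lemma~\ref{lem:curve}, $G\cong C\times\PP^{n-2}$ and $-G|_G$ has bidegree $(1,1)$. Since $(\omega''-\frac s2E)\cdot C=-1$, the restriction $\xi|_G$ has bidegree $(1,2)$. So we may assume that $\Gamma\not\subset G$.

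Suppose that $\Gamma$ maps to a curve of degree~$e$ in~$E$. As $C$ meets~$E$ transversally in two points, $G\cdot\Gamma\le2e$. Hence $\xi\cdot\Gamma\ge(s/2-4)e>0$.

Suppose that $\Gamma$ maps into a toric divisor. Then $E\cdot\Gamma=0$. The divisor is disjoint from~$C_0$ or meets it transversally in one point. So $G\cdot\Gamma$ is zero or is the multiplicity of the image of~$\Gamma$ at that point. This is at most $\frac12\omega''\cdot\Gamma$, because $\omega''/2$ is very ample.

In the remaining case, Lemma~\ref{lem:divisor} and Proposition~\ref{prop:seshadri} give
\[
\omega''\cdot\Gamma\ge wE\cdot\Gamma+\frac w2G\cdot\Gamma,\qquad \omega''\cdot\Gamma\ge\frac{s-1}2E\cdot\Gamma.
\]
Adding these with weights $4/w$ and $1-4/w$, we obtain
\[
\xi\cdot\Gamma\ge\Big(\frac72-\frac{2(s-1)}w\Big)E\cdot\Gamma.
\]
The right hand side is nonnegative since $m\ge33$.
\end{proof}

\begin{proposition}\label{prop:nonkahler}
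We have $w_G(M',\omega')\ge s/2$.
\end{proposition}

\begin{proof}
Let $\pi\colon Y'\to Y$ be the blowup along~$S$, so that $Y'$ is also the blowup of~$M'$ at~$p$. Let $J$ denote the complex structures of $Y$ and~$Y'$. We normalize $dd^c\log|f|^2$ to be the current of the divisor of~$f$. The idea is to move $S$ off the curve~$C$. We do this holomorphically near~$C$, and glue the result to a K\"ahler form defined away from~$C$.

\smallskip\noindent\textbf{Step 1: a form away from~$C$.}
The class $\omega''-\epsilon E-\epsilon'G$ is ample on~$\widehat Y$ for $0<\epsilon'\ll\epsilon\ll1$. Taking convex combinations with~$\xi$, we find $a<s/2$ arbitrarily close to~$s/2$, and $\mu>1$, such that $\omega''-aE-\mu G$ is a K\"ahler class. Restrict a K\"ahler form in this class to $Y\setminus C$, and add the pullback of the Fubini--Study form of area one by the pencil $Y'\to\PP^1$. The sum~$\Theta$ is a K\"ahler form on $Y'\setminus\pi^{-1}(C)$.

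By Proposition~\ref{prop:seshadri}, there is a K\"ahler form~$\omega_a$ on~$Y$ in the class $[\omega]-aE$. On $Y\setminus(S\cup C)$ we can write $\Theta=\omega_a+dd^c\psi$, where
\begin{equation}\label{eq:psi}
\psi=\log\dist(\cdot,S)^2+\mu\log\dist(\cdot,C)^2+O(1).
\end{equation}

\smallskip\noindent\textbf{Step 2: a family of forms near~$C$.}
In~\eqref{eq:charts} we may choose $\Lambda_1=X_{z_{01}}-X_{z_{02}}$ and $L_1-L_2=X_{z_{01}}$, because $X_{z_{01}}$ does not vanish at $p_1$ or~$p_2$. Then $S=\{u=1,\ v_1=0\}$ in a tubular neighborhood~$O$ of~$C$. We take $O$ small enough that the charts extend beyond its closure. For small $\delta\ge0$ put $S_\delta:=\{u=1,\ v_1=\delta\}$ and
\[
\varphi_\delta:=\log\Big(|v_1-\delta|^2+\sum_h|v_h'-v_h|^2\Big).
\]
The functions $v_1-\delta$ and $v'_h-v_h=(u-1)v_h$ are holomorphic on~$O$. For $\delta>0$ they generate the ideal of~$S_\delta$. Hence $\omega_a+dd^c\varphi_\delta$ extends to a K\"ahler form on the blowup of~$O$ along~$S_\delta$. For $\delta=0$ the same holds over $O\setminus C$. Moreover, for $\delta=0$ the ideal they generate contains the product of the ideals of $S$ and~$C$. By~\eqref{eq:psi} and $\mu>1$, the difference $\psi-\varphi_0$ tends to~$-\infty$ along~$C$. This difference is smooth on $\pi^{-1}(O\setminus C)$.

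Let $\widetilde\max$ be a regularized maximum \cite[Lemma~I.5.18]{De}. For a large constant~$K$, the form
\[
\Omega_0:=\omega_a+dd^c\,\widetilde\max(\psi,\varphi_0-K)
\]
equals $\Theta$ near~$\partial O$. Extended by~$\Theta$, it is a K\"ahler form on $Y'\setminus\pi^{-1}(C)$. It equals $\omega_a+dd^c\varphi_0$ over some neighborhood $O_1\Subset O$ of~$C$.

\smallskip\noindent\textbf{Step 3: gluing.}
Let $\rho(u)$ be a smooth function supported in $|u-1|<1/2$ and equal to~$1$ near $u=1$. Define $\Phi_\delta\colon O_1\to O$ by
\[
\Phi_\delta(u,v)=(u,\ v_1+\delta\rho(u),\ v_2,\dots,v_{n-1}),
\]
and by the identity near $u'=0$. It takes $S$ to~$S_\delta$, and is holomorphic near $S$ and~$E$. The $(1,0)$-forms of $\Phi_\delta^*J$ are spanned by $du$, $dv_1+\delta\bar\partial\rho$ and $dv_2,\dots,dv_{n-1}$. Cutting off the term $\delta\bar\partial\rho$ in $O\setminus O_1$, we extend $\Phi_\delta^*J$ to an almost complex structure~$J_\delta$ on~$Y$. It equals $J$ near $S$ and~$E$, and tends to~$J$ as $\delta\to0$. Thus it lifts to~$Y'$ and descends to~$M'$, where it is $\omega'$-tame for small~$\delta$.

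For $\delta>0$ the form $\Phi_\delta^*(\omega_a+dd^c\varphi_\delta)$ is smooth on all of $\pi^{-1}(O_1)$ and tames~$J_\delta$. Away from~$C$ it equals $\Omega_0+d\lambda_\delta$, where
\[
\lambda_\delta:=\lambda'_\delta+\Phi_\delta^*d^c\varphi_\delta-d^c\varphi_0
\]
and $\lambda'_\delta$ is the primitive of $\Phi_\delta^*\omega_a-\omega_a$ given by the homotopy formula. We claim that $\lambda_\delta\to0$ smoothly on compact subsets of $\pi^{-1}(O_1\setminus C)$. This is clear away from~$S$. Near a point of $S\setminus C$, the form $\lambda_\delta-\lambda'_\delta$ is
\[
d^c\log\frac{|v_1|^2+|u-1|^2\big(|v_1+\delta|^2+\sum_{h\ge2}|v_h|^2\big)}{|v_1|^2+|u-1|^2\sum_{h\ge1}|v_h|^2}.
\]
Here $\sum_{h\ge2}|v_h|^2>0$, so the quotient is smooth on~$Y'$ and tends smoothly to~$1$. This proves the claim.

Choose a function~$\sigma$ with compact support in~$O_1$ that equals~$1$ near~$C$. The closed form $\Omega:=\Omega_0+d(\sigma\lambda_\delta)$ extends smoothly to~$Y'$. Where $\sigma$ is identically~$1$ it tames~$J_\delta$ by construction. On the remaining compact set it tames~$J_\delta$ for small $\delta>0$, because $(\Omega,J_\delta)\to(\Omega_0,J)$ there.

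The difference $\Omega-\omega_a$ is exact on $Y'\setminus F$, and the fibers of $F\to S$ have area one. Hence $[\Omega]=[\omega]-F-aE=[\omega']-aE$. Theorem~\ref{thm:MP} now gives $w_G(M')\ge a$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $M$ is any closed symplectic toric manifold of dimension $2n\ge4$, and $w:=\width(P)$. We prove Theorem~\ref{thm:upper} by computing a Gromov--Witten invariant of the blowup~$Y$.

All invariants have genus zero and are computed algebraically. We write $\tau_{n-1}\pt$ for the point insertion multiplied by the $(n-1)$st power of the cotangent line class. We use the degeneration formula of J.~Li~\cite{Li}, see~\cite{AF} for the version with descendants. We also use that algebraic invariants with no descendants agree with the symplectic ones~\cite{LT,Si}.

We begin with the rational curves of area less than~$2w$. If $\sum a_i\eta_i=0$ with real $a_i\ge0$, then $\sum a_i\kappa_i=\sum a_i\ell_i(x)$ for all $x\in P$. Each $\ell_i$ has maximum at least~$w$ on~$P$. Therefore
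\begin{equation}\label{eq:relation}
\sum_ia_i\kappa_i\ge w\max_ia_i.
\end{equation}
In particular, every curve that meets~$\T$ has area at least~$w$.

\begin{lemma}\label{lem:cheap}
Let $\gamma\colon\PP^1\to M$ be a nonconstant map of area less than~$2w$ with $\gamma(\infty)=p$. Let $K$ be the set of facets whose divisors meet~$\gamma$. Then $\gamma\cdot D_i=1$ for $i\in K$, and $d\gamma(\infty)\ne0$. Moreover, one of the following holds.
\begin{enumerate}
\item The normals in~$K$ do not span~$\R^n$, and $\gamma$ lies in the closure of the proper subtorus that they generate.
\item The set $K$ is a spanning circuit, and $\gamma$ is the image of a line through $[1:\dots:1]\in\PP^n$ under an isogeny of tori~$q_K$. This isogeny depends only on~$K$ and has degree~$g(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $a_i=\gamma\cdot D_i$ give a nonnegative relation, so $a_i\le1$ by~\eqref{eq:relation}. Suppose that $\sum_{i\in K}\theta_i\eta_i=0$ with real~$\theta_i$ that are not all equal. After adding a constant and rescaling, we have $\min\theta_i=0$ and $\max\theta_i=1$. Applying~\eqref{eq:relation} to $\theta$ and to $1-\theta$, we find that $\gamma$ has area at least~$2w$. Hence $\sum_{i\in K}\eta_i=0$ is the only relation among these normals, up to scale.

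Let $\zeta_i\in\C$ be the point where $\gamma$ meets~$D_i$. Then
\[
\chi^e(\gamma(\zeta))=\prod_{i\in K}(\zeta-\zeta_i)^{-\langle e,\eta_i\rangle}.
\]
The derivative of~$\gamma$ at~$\infty$ is $\sum\zeta_i\eta_i\in\C^n=T_pM$. If it vanished, all $\zeta_i$ would be equal and $\gamma$ would be constant. The same formula gives (1) and~(2). In the second case the line is $\zeta\mapsto[\zeta-\zeta_i]_{i\in K}$, and $q_K$ is the homomorphism defined by the vectors~$-\eta_i$.
\end{proof}

Suppose now that $I$ is a spanning circuit with $g(I)>1$ and $\kappa(I)<2w$. We choose $I$ so that $\kappa(I)$ is as small as possible. Let $A$ be the class with $A\cdot D_i=1$ for $i\in I$ and $A\cdot D_i=0$ otherwise. Then $c_1(A)=n+1$ and $\omega(A)=\kappa(I)$.

\begin{lemma}\label{lem:count}
We have $\langle\pt,\pt\rangle^M_A-\langle\tau_{n-1}\pt\rangle^M_A=g(I)-1$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the fiber over~$p$ of the evaluation map $\overline{\mathcal M}_{0,1}(M,A)\to M$. Its virtual class has dimension $n-1$. Since $\omega(A)<2w$, a stable map in~$\mathcal M$ has exactly one nonconstant component that meets~$\T$. We call it the main component. The marked point lies on it. Otherwise the marked point would lie on a contracted tree, and by stability this tree would be attached to two different nonconstant components through~$p$.

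By Lemma~\ref{lem:cheap}, the derivative at the marked point is nowhere zero on~$\mathcal M$. It defines a morphism $\theta\colon\mathcal M\to\PP(T_pM)$, and $\theta^*\OO(1)$ is the cotangent line. Write the virtual class as $\sum n_\nu[\mathcal Z_\nu]$, where the $\mathcal Z_\nu$ are integral substacks of dimension $n-1$. Let $e_\nu\in\mathbb Q_{\ge0}$ be the degree of~$\theta$ on~$\mathcal Z_\nu$. Then
\[
\langle\tau_{n-1}\pt\rangle^M_A=\sum_\nu n_\nu e_\nu.
\]
The virtual class for two marked points is the flat pullback to the universal curve. Hence $\langle\pt,\pt\rangle_A^M=\sum n_\nu e'_\nu$, where $e'_\nu$ is the degree of the map to~$M$ from the universal curve over~$\mathcal Z_\nu$.

Let $K_\nu$ be the set of facets met by the main component at a general point of~$\mathcal Z_\nu$. In case~(1) of Lemma~\ref{lem:cheap} we have $e_\nu=e'_\nu=0$. In case~(2) the main component is determined by its tangent direction, and the lines through a point sweep out~$\PP^n$ birationally. So $e'_\nu=g(K_\nu)e_\nu$. The difference we want is therefore
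\[
\sum_\nu n_\nu e_\nu\,(g(K_\nu)-1),
\]
summed over those~$\nu$ for which $K_\nu$ is a spanning circuit.

The main component has area $\kappa(K_\nu)\le\kappa(I)$. If the inequality is strict, then $g(K_\nu)=1$ by the choice of~$I$. If it is an equality, the general stable map in~$\mathcal Z_\nu$ is irreducible and $K_\nu=I$. Irreducible maps form an open substack of~$\mathcal M$. They have no automorphisms, since they meet a divisor exactly once. They are unobstructed, since the torus action shows that $\gamma^*TM$ is generically globally generated, so that $H^1(\gamma^*TM(-1))=0$. By Lemma~\ref{lem:cheap}, $\theta$ is injective on this substack. Its image contains the directions $\sum\zeta_i\eta_i$ with distinct~$\zeta_i$, and so is dense. Thus the terms with $K_\nu=I$ contribute exactly $g(I)-1$.
\end{proof}

The class $A-2L$ has virtual dimension zero on~$Y$. Let $\GW^Y_{A-2L}$ be its invariant with no insertions.

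\begin{lemma}\label{lem:degeneration}
We have $\langle\pt,\pt\rangle^M_A-\langle\tau_{n-1}\pt\rangle^M_A=2\,\GW^Y_{A-2L}$.
\end{lemma}

\begin{proof}
We use two degenerations to the normal cone. The first takes $M$ to $Y\cup_E\PP^n$, and we place all insertions on~$\PP^n$. The second takes $Y$ to $Y\cup_E\widetilde\PP^n$, where $\widetilde\PP^n$ is the one-point blowup of~$\PP^n$, glued along a hyperplane that misses the blown-up point.

In each term of the degeneration formula, the part on~$Y$ is a possibly disconnected relative stable map in a class $A-eL$. It has $k$ contact points with~$E$, of total order $e\ge1$. Each of its connected components has positive intersection with~$E$. So each projects to a curve through~$p$ in~$M$, which has area at least~$w$. Since $\omega(A)<2w$, the part on~$Y$ is connected. Its virtual dimension is
\[
c_1(A)-e(n-1)+(n-3)+k-e=(n-1)(2-e)-(e-k).
\]
Hence only the cases $e=k=1$ and $e=k=2$ contribute. Let $R_1$ be the relative invariant in the first case, with a point of~$E$ inserted at the contact point. Let $R_2$ be the invariant in the second case, with ordered contact points and no insertions. The whole curve has genus zero, so the part on the other piece has $k$ connected components, each of degree one. For $k=2$, each of them is constrained to pass through a given point of the gluing divisor.

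Consider the first degeneration. For $k=1$ the factor from~$\PP^n$ is~$1$ for both invariants. Indeed, there is one line through two points, and on the space $\PP^{n-1}$ of lines through one point the cotangent line is~$\OO(1)$. For $k=2$, a line with no interior marked point moves in a family of dimension $n-1>0$ and contributes zero. So the descendant invariant receives no contribution, while the two point insertions can be distributed between the two lines in two ways. Dividing by the two orderings of the contact points, we get
\[
\langle\pt,\pt\rangle^M_A=R_1+R_2,\qquad\langle\tau_{n-1}\pt\rangle^M_A=R_1.
\]

In the second degeneration, the part on~$\widetilde\PP^n$ has intersection number two with the exceptional divisor. An effective class of degree one has intersection number at most one with it. Hence $k=2$, and both components are fibers of $\widetilde\PP^n\to\PP^{n-1}$. One fiber passes through each point, so $\GW^Y_{A-2L}=R_2/2$.
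\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $n=1$ there is no circuit with $g(I)>1$. If $\kappa(I)\ge2w$, the claim follows from~\eqref{eq:known}. Otherwise we may assume that $\kappa(I)$ is minimal, as above. By Lemmas \ref{lem:count} and~\ref{lem:degeneration},
\[
\GW^Y_{A-2L}=\frac{g(I)-1}2\ne0.
\]
Suppose that a closed ball with $\pi r^2=a$ embeds symplectically into~$M$. Blowing it up gives a symplectic form on~$Y$ in the class $[\omega]-aE$. Shrinking the ball deforms this form to a K\"ahler one \cite[Section~7.1]{MS17}. By deformation invariance, $A-2L$ is represented by a stable map that is holomorphic for an almost complex structure tamed by this form. Its area $\kappa(I)-2a$ is therefore positive.
\end{proof}

\begin{remark}
For the manifolds $M(b,d)$ with $s<2w$, the invariant can be computed without the degeneration formula. A stable map in the class $A-2L$ has exactly one component that meets~$E$ without lying in it. This component has intersection number at least two with~$E$, so its image is~$C$ by Lemma~\ref{lem:divisor}. As $C$ already represents $A-2L$, there are no other components. The normal bundle $\OO(-1)^{n-1}$ has no cohomology. Hence $\GW^Y_{A-2L}=1$, in agreement with $g(I)=3$.
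\end{remark}

Combining Theorem~\ref{thm:upper} with \eqref{eq:known} and Propositions \ref{prop:family} and~\ref{prop:seshadri}, we obtain
\begin{equation}\label{eq:formula}
w_G(M(b,d))=\min\Big\{b_0+b_1,\ \frac12\sum_i(b_i+d_i)\Big\}
\end{equation}
for all admissible $(b,d)$ and all $\alpha,\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n=3m+11+e$ with $e\in\{0,1,2\}$. The hypothesis on~$n$ gives $m>10+e$. The pair $b=(m,m+1,m+2)$, $d=(3+e,3,3)$ is admissible. With $\alpha_i=b_i-1$ and $\beta_i=d_i$, the manifold $M(b,d)$ is monotone of dimension~$2n$. We have $w=2m+1$ and $s=n+1=3m+12+e<2w$. Now apply~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $n=3m+20$, so that $m\ge34$ is even. Let $M'$ be the manifold of Section~\ref{sec:lower}. Lemma~\ref{lem:Mprime} gives $\varepsilon(M')$ and $\width(P')$. By the same lemma and Theorem~\ref{thm:upper}, $w_G(M')\le(n+1)/2$. The reverse inequality is Proposition~\ref{prop:nonkahler}.
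\end{proof}

\section{Examples}\label{sec:examples}

We illustrate Theorem~\ref{thm:upper} and the formula~\eqref{eq:formula}, and end with two questions.

\begin{example}
The polygon of \cite[Example~5.6]{HLS} has lattice width~$12$. Three of its facets have normals $(1,1)$, $(-2,1)$, $(1,-2)$ and $\kappa_i=7$. They form a spanning circuit with $g(I)=3$. Theorem~\ref{thm:upper} gives $w_G\le21/2$, which is the value found in~\cite{HLS} by Cremona moves.
\end{example}

\begin{example}
The first case of Theorem~\ref{thm:main} is $b=(11,12,13)$, $d=(3,3,3)$. Its polytope has dimension~$44$ and $52$ facets. The manifold is monotone and has Picard number~$8$. Every rational curve through a general point has area at least~$23$, but the Gromov width is~$45/2$. In particular, the Gromov width of a monotone toric manifold need not be the area of a homology class.
\end{example}

\begin{example}
Every rational number $r\in(3/4,1]$ equals $w_G(M)/\width(P)$ for some monotone toric manifold. To see this, choose a large~$m$ such that $r(m+1)$ is an integer, and put
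\[
b=(m,m+2,m+4),\qquad d=\big((4r-3)(m+1)-13,\ 5,\ 5\big).
\]
This pair is admissible and $s=2rw$. Take $\alpha,\beta$ as in Proposition~\ref{prop:family}(2) and apply~\eqref{eq:formula}.
\end{example}

\begin{example}\label{ex:fano}
Let $\alpha=(3,4,5)$ and $\beta=(3,3,3)$, so that $n=23$. The underlying variety is Fano, because $b=(4,5,6)$, $d=(3,3,3)$ gives a monotone form. The pairs $b=(m,m+1,m+2)$, $d=(3,3,3)$ give other K\"ahler classes on the same variety. For $m>10$ they satisfy
\[
w_G=\frac{3m+12}2<2m+1=\width(P).
\]
So on a single toric Fano manifold the ratio of the two widths comes arbitrarily close to~$3/4$.
\end{example}

On a monotone toric manifold every spanning circuit has $\kappa(I)=n+1$. Theorem~\ref{thm:upper} can therefore improve on Lu's bound only when $\width(P)>(n+1)/2$. In Theorems \ref{thm:main} and~\ref{thm:three} the improved bound is sharp.

\begin{Question}\label{q:formula}
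Let $M$ be a monotone symplectic toric manifold of dimension~$2n$. Is $w_G(M)$ equal to $\min\{\width(P),(n+1)/2\}$ when $P$ has a spanning circuit with $g(I)>1$, and to $\width(P)$ otherwise?
\end{Question}

\begin{Question}
What is the smallest complex dimension of a toric Fano manifold with a K\"ahler class for which $w_G(M)<\width(P)$? By~\cite{Ito26} and Example~\ref{ex:fano}, it lies between $4$ and~$23$.
\end{Question}

\begin{thebibliography}{99}

\bibitem{AF} D.~Abramovich and B.~Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016).

\bibitem{AHN} G.~Averkov, J.~Hofscheier and B.~Nill, \emph{Generalized flatness constants, spanning lattice polytopes, and the Gromov width}, Manuscripta Math. \textbf{170} (2023); arXiv:1911.03511.

\bibitem{BCF} N.~C.~Bonala and S.~Cupit-Foutou, \emph{A note on the Gromov width of toric manifolds}, J. Geom. Phys. (2024); arXiv:2211.04378.

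\bibitem{CH} S.~Choi and T.~Hwang, \emph{Gromov width of symplectic toric manifolds associated with graphs}, arXiv:2011.09729.

\bibitem{De} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{Ga} A.~Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. \textbf{10} (2001); arXiv:math/9804043.

\bibitem{Gr85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem{HM} C.~Haase and I.~V.~Melnikov, \emph{The reflexive dimension of a lattice polytope}, Ann. Comb. \textbf{10} (2006).

\bibitem{HLS} T.~Hwang, E.~Lee and D.~Y.~Suh, \emph{The Gromov width of generalized Bott manifolds}, Int. Math. Res. Not. (2021); arXiv:1801.06318.

\bibitem{Ito24} A.~Ito, \emph{A note on Seshadri constants, Gromov widths of toric surfaces and lattice widths of polygons}, arXiv:2404.06026.

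\bibitem{Ito26} A.~Ito, \emph{Seshadri constants and Gromov widths of toric varieties associated with generalized permutohedra}, arXiv:2606.06816.

\bibitem{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002).

\bibitem{LT} J.~Li and G.~Tian, \emph{Comparison of algebraic and symplectic Gromov--Witten invariants}, Asian J. Math. \textbf{3} (1999).

\bibitem{Lu06} G.~Lu, \emph{Symplectic capacities of toric manifolds and related results}, Nagoya Math. J. \textbf{181} (2006).

\bibitem{MP94} D.~McDuff and L.~Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. \textbf{115} (1994).

\bibitem{MS17} D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, 2017.

\bibitem{McS} D.~McDuff and K.~Siegel, \emph{Counting curves with local tangency constraints}, J. Topol. \textbf{14} (2021); arXiv:1906.02394.

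\bibitem{OAI} OpenAI, \emph{Symplectic ball packings in higher dimensions}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Si} B.~Siebert, \emph{Algebraic and symplectic Gromov--Witten invariants coincide}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem{SY} K.~Siegel and Y.~Yao, \emph{On symplectic packing problems in higher dimensions}, preprint, 2023.

\end{thebibliography}

\end{document}
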